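\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C_\infty}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The long time memory of Darcy's law]{Lifshitz tails and the long time memory of Darcy's law in a random porous medium}
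\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unsteady Stokes flow in $\R^d$, $d\ge2$, where each unit cube is independently fluid with probability $p$ and solid otherwise. The response to a uniform force is described by the memory kernel $K(t)$ of Darcy's law. For every $p<1$ above the percolation threshold, we prove that $\log K(t)\sim-c\,t^{d/(d+2)}$, and we express $c$ through the Faber--Krahn constant of the Stokes operator. This is the analogue for incompressible flow of the Donsker--Varadhan law. The slow modes of a closed cavity are orthogonal to uniform flow, so the result does not follow from eigenvalue asymptotics. We show that the spectral measure of uniform flow nevertheless has the same Lifshitz tail as the density of states, including the constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Darcy's law states that the mean velocity of a slow viscous flow through a porous medium is proportional to the driving force. When the force depends on time, the law has a memory,
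\[
\bar v(t)=\int_0^tK(t-s)\,(f-\nabla\bar p)(s)\,ds,
\]
where $K(t)$ is the mean velocity at time $t$ after a unit impulse. For periodic media this law was derived in \cite{Allaire}, and $K$ decays exponentially. The Laplace transform of $K$ is the dynamic permeability of Johnson, Koplik and Dashen \cite{JKD}. Avellaneda and Torquato \cite{AT} related it to the spectrum of viscous relaxation times, and compared these with the relaxation times of diffusion among traps. The steady law for random media was studied in \cite{BK}.

A random medium contains arbitrarily large cavities, and so has no longest relaxation time. For diffusion among traps the consequences are classical. Donsker and Varadhan \cite{DV1,DV2} proved that the survival probability is $\exp(-(c+o(1))t^{d/(d+2)})$, where $c$ is determined by the best shape of an empty region. The same constant governs the Lifshitz tail of the density of states and the ground state eigenvalue of a large box; see \cite{Sznitman}. For the Stokes operator, the closest earlier work is that of Yurinsky. In \cite{Yurinsky} he proved an asymptotically deterministic lower bound for the principal eigenvalue in a large block of a random medium, using a low compressibility approximation.

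In this paper we determine the long time behavior of $K$. To our knowledge even the order of $\log K(t)$ was unknown, and there are two reasons why eigenvalue estimates do not give it. First, a divergence free field with compact support has integral zero. A uniform force therefore does not excite the modes of a closed cavity at all, whereas in the scalar problem the ground state is positive. Second, the pressure acts at a distance, so one cannot bound $K$ from above by treating boxes separately. We show that neither effect changes the exponent or the constant.

\subsection{Main results on the relaxation spectrum}

Let $d\ge2$, and let $(\omega_x)_{x\in\Z^d}$ be independent with $\P(\omega_x=1)=p=1-\P(\omega_x=0)$. The cube $Q_x=x+[0,1]^d$ is \emph{fluid} if $\omega_x=1$, and \emph{solid} otherwise. We assume throughout that $p_c<p<1$, where $p_c$ is the threshold for site percolation on $\Z^d$. A field in $H^1_{\rm loc}(\R^d;\mathbb C^d)$ is \emph{admissible} if it vanishes on the solid cubes. Let $V(\omega)$ be the space of admissible divergence free fields in $H^1(\R^d)$.

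A random field $w$ is \emph{stationary} if $w(\omega,\cdot+y)=w(\omega_{\cdot+y},\cdot)$ for $y\in\Z^d$. For such fields put $\langle v,w\rangle=\E\int_{Q_0}v\cdot\bar w$. Let $\mathcal V$ be the space of stationary, admissible, divergence free fields with $\E\|w\|^2_{H^1(Q_0)}<\infty$, and let $\mathcal H$ be its closure for $\langle\cdot,\cdot\rangle$. The stationary Stokes operator $\cA$ is the self-adjoint operator on $\mathcal H$ with form $\E\int_{Q_0}|\nabla w|^2$ and form domain $\mathcal V$.

Let $\be$ be the orthogonal projection of the constant field $e_1$ onto $\mathcal H$. The \emph{relaxation measure} $\nu$ is the spectral measure of $\be$ for $\cA$. The memory kernel is defined by the cell problem,
\begin{equation}\label{eq:K}
K(t)=\langle\be,e^{-t\cA}\be\rangle=\int e^{-tE}\,d\nu(E).
\end{equation}
By cubic symmetry, the choice of coordinate direction does not matter.

We compare $\nu$ with the integrated density of states. Let $N_L(E)$ be the number of eigenvalues at most $E$ of the form $\int|\nabla w|^2$ on the fields of $V(\omega)$ supported in $[0,L]^d$. By superadditivity,
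\[
N(E):=\lim_{L\to\infty}L^{-d}\,\E N_L(E)=\sup_{L\in\mathbb N}L^{-d}\,\E N_L(E).
\]
Finally, put $\beta=\log(1/p)$ and
\begin{equation}\label{eq:Lambda}
\Lambda_d=\inf\Big\{|\supp\phi|^{2/d}\,\frac{\|\nabla\phi\|_2^2}{\|\phi\|_2^2}:\ 0\ne\phi\in C_c^\infty(\R^d;\R^d),\ \dv\phi=0\Big\},\qquad\gamma=\beta\Lambda_d^{d/2}.
\end{equation}

\begin{theorem}[Lifshitz tail of the relaxation measure]\label{thm:main}
For $d\ge2$ and $p_c<p<1$,
\[
\lim_{E\downarrow0}E^{d/2}\log\nu([0,E])=\lim_{E\downarrow0}E^{d/2}\log N(E)=-\gamma.
\]
\end{theorem}

\begin{remark}
(i) The limit for $N$ is the density of states counterpart of Yurinsky's work, and our proof of it uses his low compressibility approximation. The main new assertions are the upper and lower bounds for $\nu$.

(ii) Percolation is necessary. If all fluid clusters are finite, then every field in $\mathcal V$ has mean zero, and $\nu=0$.

(iii) The constant $\Lambda_d$ is at least the Faber--Krahn constant of the Laplacian, so it is positive. We do not determine its value, and we do not need an optimal shape. For that question see \cite{HMP}, where it is shown that the ball is not optimal for $d=3$.
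\end{remark}

\subsection{Main results on the memory kernel and the permeability}

\begin{theorem}[Donsker--Varadhan law for Darcy's kernel]\label{thm:K}
For $d\ge2$ and $p_c<p<1$,
\[
\lim_{t\to\infty}t^{-d/(d+2)}\log K(t)=-\frac{d+2}{2}\,\beta^{2/(d+2)}\Big(\frac{2\Lambda_d}{d}\Big)^{d/(d+2)}.
\]
\end{theorem}

Since $K(2t)=\|e^{-t\cA}\be\|^2$, this also gives the decay of the kinetic energy after a uniform impulse. The dynamic permeability is $k(s)=\int(E+s)^{-1}d\nu(E)$ for $s\ge0$.

\begin{corollary}[divergence of the low frequency expansion]\label{cor:k}
The function $k$ is smooth on $[0,\infty)$, and its Taylor coefficients $k_n=|k^{(n)}(0)|/n!$ satisfy
\[
k_n^{1/n}\sim\frac1{\Lambda_d}\Big(\frac{2n}{e\,d\beta}\Big)^{2/d}\qquad(n\to\infty).
\]
In particular, the Taylor series of $k$ at zero has radius of convergence zero.
\end{corollary}

Both statements follow from Theorem~\ref{thm:main} by Laplace's method, since
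\[
K(t)=t\int_0^\infty e^{-tE}\nu([0,E])\,dE,\qquad k_n=(n+1)\int_0^\infty E^{-n-2}\nu([0,E])\,dE.
\]
The relevant quantities are the minimum of $tE+\gamma E^{-d/2}$ and the maximum of $E^{-n}\exp(-\gamma E^{-d/2})$.

\subsection{Outline}
Section~\ref{sec:pre} collects tools and describes how the flow reacts to a local change of the medium. In Section~\ref{sec:upper} we prove the upper bounds in Theorem~\ref{thm:main}. Section~\ref{sec:overview} explains the construction behind the lower bounds and proves the one for $N$. Section~\ref{sec:lower} proves the lower bound for $\nu$. The appendix contains an approximation result for the constant $\Lambda_d$.

\section{Background and preliminaries for flows in the pore space}\label{sec:pre}

We identify sites with cubes and measure distances in $\ell^\infty$. Cubes are adjacent if they share a face. We write $B_r=[-r,r]^d$, and $V_c(\omega)$ for the compactly supported fields in $V(\omega)$. Constants $c,C$ may depend on $d$, $p$ and parameters fixed earlier, but never on the large scales $r,L,R$.

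\subsection{Percolation background}
Let $\cC$ be the infinite fluid cluster, and let $x^*$ be a site of $\cC$ nearest to $x$, with ties broken lexicographically. Call $x$ \emph{$m$-regular} if the following hold:
\begin{itemize}
\item $|x^*-x|\le m$;
\item $x$ is not in a finite fluid cluster of diameter at least $m$;
\item any two sites of $\cC$ within distance $3m$ of $x$ are joined by a fluid path of length at most $C_0m$.
\end{itemize}
For suitable $C_0=C_0(d,p)$,
\begin{equation}\label{eq:regular}
\P(x\text{ is not $m$-regular})\le Ce^{-cm}.
\end{equation}
This is the standard combination of \cite{GM}, \cite[Chapters 7 and 8]{Grimmett} and \cite[Theorem 1.1]{AP}. The last two references are written for bonds, and their proofs apply equally to sites.

The annulus $B_{2r}\setminus B_r$ is \emph{good} if at most one connected component of its fluid cubes touches both of its boundaries. This holds if every site of $B_{2r}$ is $m$-regular for $m=r/(100C_0)$. Indeed, a crossing component then lies in $\cC$, and any two sites of $\cC$ halfway across the annulus are joined by a chain of short paths. Thus
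\begin{equation}\label{eq:good}
\P(B_{2r}\setminus B_r\text{ is not good})\le Ce^{-cr}.
\end{equation}

\subsection{Fluxes and cutoffs}
On a bounded connected Lipschitz domain, the divergence has a bounded right inverse from mean zero $L^2$ functions to $H^1_0$. This is Bogovskii's operator \cite[Section III.3]{Galdi}. For adjacent $x,y$, fix a real field $b_{xy}=-b_{yx}$ in $H^1(\R^d)$, supported in $Q_x\cup Q_y$, with $\dv b_{xy}=\one_{Q_x}-\one_{Q_y}$. We choose these fields compatibly with translations. Then $b_{xy}$ has unit flux through the common face, and $\int b_{xy}=y-x$. A lattice flow $(q_{xy})$ is \emph{realized} by the field $\sum q_{xy}b_{xy}$, where the sum is over faces.

Let $G$ be a finite connected set of cubes, and let $f\in L^2(G)$ have mean zero. Route the masses of $f$ along a spanning tree, and then apply Bogovskii's operator in each cube. This gives a field $\cB_Gf\in H^1(\R^d)$ supported in $G$, with
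\begin{equation}\label{eq:bog}
\dv\cB_Gf=f,\qquad\|\cB_Gf\|_{H^1}\le C|G|\,\|f\|_2.
\end{equation}
If a field $v$ has zero net flux out of every cube, its \emph{correction} $v-\sum_x\cB_{Q_x}(\dv v)$ is divergence free. It agrees with $v$ on each cube where $\dv v=0$.

\begin{lemma}[positive permeability]\label{lem:positive}
We have $\be\ne0$.
\end{lemma}
\begin{proof}
For each $x$, send a unit flow from $x^*$ to $(x+e_1)^*$ along a shortest fluid path, chosen compatibly with translations. The sum of these flows has zero divergence, and it has all moments by \eqref{eq:regular}. Its realization $w$ lies in $\mathcal V$, and $\E\int_{Q_0}w=\E[e_1^*-0^*]=e_1$.
\end{proof}

\begin{lemma}[cutoff in a good annulus]\label{lem:cutoff}
Suppose $B_{2r}\setminus B_r$ is good. There is a linear map $T$, depending only on the medium in the annulus, with the following properties. If $v$ is admissible, then $Tv$ is admissible, $Tv=0$ in $B_r$, $Tv=v$ outside $B_{2r}$, and
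\[
\|Tv\|_{H^1(B_{2r})}\le Cr^C\|v\|_{H^1(B_{2r})},\qquad\|\dv Tv\|_{L^2(B_{2r})}\le Cr^C\|\dv v\|_{L^2(B_{2r})}.
\]
\end{lemma}
\begin{proof}
Let $\zeta$ be a cutoff equal to $0$ on $B_r$ and to $1$ outside $B_{2r}$. For each fluid component $G$ of the annulus put $m_G=\int_Gv\cdot\nabla\zeta$. If $G$ misses the outer boundary, then $m_G=-\int_G\zeta\dv v$. If it misses the inner boundary, then $m_G=\int_G(1-\zeta)\dv v$. Also $\sum_Gm_G=\int(1-\zeta)\dv v$. At most one component touches both boundaries, so $|m_G|\le2\|\dv v\|_{L^1(B_{2r})}$ for every $G$. Now take
\[
Tv=\zeta v-\sum_G\cB_G\big(v\cdot\nabla\zeta-m_G/|G|\big).\qedhere
\]
\end{proof}

\subsection{Local changes of the medium}\label{sec:local}
Let $W$ be a stationary potential with values in $[0,1]$, whose restriction to a cube depends on finitely many sites. We take $W=0$ except here and in Section~\ref{sec:upper}. For $|z|\le1$ and $\alpha\ge0$ put
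\[
a_z(v,w)=\int\nabla v:\nabla\bar w+(W-z)\,v\cdot\bar w,\qquad a_z^\alpha(v,w)=a_z(v,w)+\alpha\int\dv v\,\dv\bar w,
\]
and $\|w\|_\alpha^2=\|w\|_{H^1}^2+\alpha\|\dv w\|_2^2$. The stationary versions of these expressions are obtained by replacing $\int$ by $\E\int_{Q_0}$.

We call $(W,z)$ \emph{$\kappa$-coercive} if $|a_z^\alpha(w,w)|\ge\kappa\|w\|_\alpha^2$ for all large $\alpha$ and all admissible $w$, both on $\R^d$ and in the stationary version. For $W=0$ this holds with $\kappa=\frac13\dist(z,[0,\infty))$. In the coercive case, let $u_z\in\mathcal V$ be the solution of the stationary problem $a_z(u_z,w)=\langle e_1,w\rangle$ for $w\in\mathcal V$. For $W=0$ we have $u_z=(\cA-z)^{-1}\be$.

Stationary equations imply local ones. To see this, test with the sum of the translates of a compactly supported field, multiplied by bounded random coefficients that vanish when the translate is not admissible. Thus, almost surely, $u=(\cA-z)^{-1}F$ satisfies
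\begin{equation}\label{eq:local}
a_z(u,\psi)=\int F\cdot\bar\psi\qquad\text{for all }\psi\in V_c(\omega).
\end{equation}
Similarly $\int\be\cdot\bar\psi=\int e_1\cdot\bar\psi=0$, and $a_z(u_z,\psi)=0$, for all $\psi\in V_c(\omega)$.

Since $0<p<1$, every almost sure statement holds simultaneously for all media $\omega'$ that differ from $\omega$ at finitely many sites. We also use versions of the resolvents that are analytic in $z$, with values in $H^1_{\rm loc}$, for almost every medium. These exist by Fubini's theorem.

\begin{lemma}[local changes]\label{lem:change}
Let $(W,z)$ be $\kappa$-coercive. Almost surely, the following hold for every $\omega'$ differing from $\omega$ at finitely many sites, with $u=u_z(\omega)$ and $u'=u_z(\omega')$.
\begin{enumerate}
\item[(i)] We have $u'-u\in H^1(\R^d)$. If $W=0$, then $a_z(u'-u,\psi)=0$ for all $\psi\in V(\omega)\cap V(\omega')$.
\item[(ii)] If the two media and their potentials agree outside $B_r$, and $B_{2r}\setminus B_r$ is good, then
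\[
\|u'-u\|_{H^1(\R^d)}\le Cr^C\kappa^{-1}\|u\|_{H^1(B_{2r})}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u^\alpha$ solve the stationary problem for $a_z^\alpha$ among all admissible fields, with no condition on the divergence. By coercivity $u^\alpha$ is bounded, and it converges weakly to $u_z$ as $\alpha\to\infty$. Hence, in the stationary version,
\[
a_z^\alpha(u^\alpha-u_z,u^\alpha-u_z)=\langle e_1,u^\alpha-u_z\rangle-a_z(u_z,u^\alpha-u_z)\longrightarrow0.
\]
Along a subsequence, therefore, $\|u^\alpha-u_z\|_\alpha\to0$ on bounded sets, almost surely.

Let $r$ be as in (ii). Such an $r$ exists almost surely, by \eqref{eq:good}. Put $w^\alpha=u^\alpha(\omega')-Tu^\alpha(\omega)$. Let $\psi$ be compactly supported and admissible for $\omega'$. Then $T\psi$ is admissible for $\omega$, and the local equations give
\[
a_z^\alpha(w^\alpha,\psi)=\int e_1\cdot\overline{(\psi-T\psi)}+a_z^\alpha(u^\alpha(\omega),T\psi)-a_z^\alpha(Tu^\alpha(\omega),\psi),
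\]
where the form on the left has the potential of $\omega'$. The last two integrands cancel outside $B_{2r}$. The first term equals $-\int x_1\dv\overline{(\psi-T\psi)}$. So the right side is at most
\[
Cr^C\big(\|u^\alpha(\omega)\|_{\alpha,B_{2r}}+\alpha^{-1/2}\big)\|\psi\|_\alpha.
\]

The Lax--Milgram lemma gives a solution of this equation in $H^1(\R^d)$, and this solution is $w^\alpha$. Indeed, the difference $v$ solves the homogeneous equation and has polynomial growth, by stationarity. Testing with $e^{-2\delta|x|}v$, for $\delta$ small in terms of $\alpha$ and $\kappa$, gives $v=0$. Letting $\alpha\to\infty$ in the Lax--Milgram bound proves (ii) and the first part of (i).

If $W=0$, then $a_z^\alpha(u^\alpha(\omega')-u^\alpha(\omega),\psi)=0$ for every compactly supported $\psi$ that is admissible for both media. Ordinary cutoffs extend this to $\psi\in H^1(\R^d)$. For divergence free $\psi$ the term with $\alpha$ vanishes, and we pass to the weak limit.
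\end{proof}

For $W=0$, continuity shows that the lemma holds for all $z\notin[0,\infty)$ with $|z|\le1$ at once. We mostly use it as follows. Suppose that $\omega'$ is obtained from $\omega$ by making finitely many cubes fluid. Then $u'-u\in V(\omega')$, and
\begin{equation}\label{eq:nested}
a_z(u'-u,\psi_0+\psi_1)=-a_z(u,\psi_1)\qquad\text{for }\psi_0\in V(\omega),\ \psi_1\in V_c(\omega').
\end{equation}
In particular, \emph{sealed pores do not affect $u_z$}. If no new fluid cube is adjacent to an old one, split $u'-u$ into its restrictions to the old and new cubes. Then \eqref{eq:nested} and coercivity give $u'=u$.

\section{Proofs for the upper bounds}\label{sec:upper}

Write $\cE_\alpha(w)=\|\nabla w\|_2^2+\alpha\|\dv w\|_2^2$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}[low compressibility limit]\label{lem:alpha}
For every $\Lambda<\Lambda_d$ there is $\alpha$ such that
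\[
|\{w\ne0\}|^{2/d}\,\cE_\alpha(w)\ge\Lambda\|w\|_2^2\qquad\text{for all }w\in H^1(\R^d;\mathbb C^d).
\]
\end{lemma}

We first remove the low spectrum by a potential supported on a rare set. The coarse graining is of the kind used for the Wiener sausage in \cite{Bolthausen}.

\begin{lemma}[damping the large cavities]\label{lem:W}
Fix $\eps\in(0,1/4)$. For large $R$ there is a stationary potential $W$ with values in $\{0,R^{-2}\}$, constant on cubes and depending on sites within distance $CR$, such that
\[
\rho:=\P(W\ne0\text{ on }Q_0)\le\exp(-(1-\eps)\gamma R^d).
\]
Moreover, for all large $\alpha$ and all admissible $w$, on $\R^d$ and in the stationary version,
\begin{equation}\label{eq:gap}
\cE_\alpha(w)+\int W|w|^2\ge(1-\eps)R^{-2}\|w\|_2^2.
\end{equation}
\end{lemma}
\begin{proof}
Choose $v$ and $\Lambda$ with $(1-\eps/2)\Lambda_d^{d/2}<v<\Lambda^{d/2}<\Lambda_d^{d/2}$. Take $\alpha$ from Lemma~\ref{lem:alpha}; it suffices to prove \eqref{eq:gap} for this $\alpha$. Let $\ell=\lceil MR\rceil$, with $M$ a large constant. Call $x$ \emph{bad} if $x+B_\ell$ supports a nonzero admissible $w\in H^1(\R^d)$ with $\cE_\alpha(w)\le R^{-2}\|w\|_2^2$. Put $W=R^{-2}$ on the union of these boxes, and $W=0$ elsewhere.

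The translates $\chi_x$ of $\chi=\one_{B_\ell}\prod_i\ell^{-1/2}\cos(\pi x_i/2\ell)$ satisfy $\sum_x\chi_x^2=1$ and $\sum_x|\nabla\chi_x|^2\le C\ell^{-2}$. Therefore
\[
\sum_x\cE_\alpha(\chi_xw)\le\cE_\alpha(w)+C(1+\alpha)\ell^{-2}\|w\|_2^2.
\]
For every $x$, bad or not, $\cE_\alpha(\chi_xw)+\int W|\chi_xw|^2\ge R^{-2}\|\chi_xw\|_2^2$. This proves \eqref{eq:gap} when $M$ is large. The stationary version is the same computation with the sum over $x$ replaced by an expectation.

Now tile space by blocks of a fixed integer side $k$. We claim that, for large $R$, if $0$ is bad then the entirely fluid blocks meeting $B_\ell$ have total volume at least $vR^d$. Otherwise take a sequence of counterexamples, rescale by $R$ and normalize in $L^2$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a field $w$ with $\|w\|_2=1$ and $\cE_\alpha(w)\le1$. On a block containing a solid cube, Poincar\'e's inequality holds with a constant depending only on $k$. So the $L^2$ mass on such blocks tends to zero, and Fatou's lemma gives $|\{w\ne0\}|\le v$. This contradicts Lemma~\ref{lem:alpha}.

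A union bound over sets of blocks now gives $\P(0\text{ is bad})\le2^{(CMR/k)^d}p^{vR^d}$. Taking $k$ large proves the bound on $\rho$.
\end{proof}

\begin{proposition}[upper bounds]\label{prop:upper}
We have
\[
\limsup_{E\downarrow0}E^{d/2}\log N(E)\le-\gamma,\qquad\limsup_{E\downarrow0}E^{d/2}\log\nu([0,E])\le-\gamma.
\]
\end{proposition}
\begin{proof}
Take $W$ from Lemma~\ref{lem:W}, and put $E=(1-3\eps)R^{-2}$. If $w\in V(\omega)$ has mean zero on each cube where $W\ne0$, then $\int W|w|^2\le R^{-2}\|\nabla w\|_2^2$. By \eqref{eq:gap}, its Rayleigh quotient exceeds $E$. Counting constraints gives $N(E)\le d\rho$.

For $\nu$, let $|z|\le(1-2\eps)R^{-2}$. Then $(W,z)$ is $cR^{-2}$-coercive, and $u_z$, defined with this potential, is analytic in $z$. We first show that $u_z$ is not concentrated on the rare set:
\begin{equation}\label{eq:rare}
\|Wu_z\|^2\le R^C\rho.
\end{equation}

Let $r_0\asymp R$ be an even integer larger than four times the range of $W$, and let $r_j=4^jr_0$. Let $G_j$ be the event that $W\ne0$ on $Q_0$ and that $B_{2r_i}\setminus B_{r_i}$ is not good for any $i<j$. This event depends only on the sites in $B_{r_j/2}$. By independence and \eqref{eq:good}, $\P(G_0)=\rho$ and $\P(G_j)\le C\rho e^{-cr_j}$ for $j\ge1$.

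Let $\omega'$ be $\omega$ with the sites in $B_{r_j/2}$ resampled. It has law $\P$ and is independent of $G_j$. On $G_j\setminus G_{j+1}$ the $j$th annulus is good, so Lemma~\ref{lem:change}(ii) gives
\[
\|u_z(\omega)\|_{L^2(Q_0)}\le r_j^C\|u_z(\omega')\|_{H^1(B_{2r_j})}.
\]
The stationary $H^1$ norm of $u_z$ is at most $CR^2$. Hence $\|Wu_z\|^2\le\sum_jr_j^C\,\P(G_j)$, which proves \eqref{eq:rare}.

Let $g=\one_{[0,E]}(\cA)\be$. For $|z|=(1-2\eps)R^{-2}$, test the equation for $u_z$ with $(\cA-\bar z)^{-1}g$:
\[
\int_{[0,E]}\frac{d\nu(\lambda)}{\lambda-z}=\langle u_z,g\rangle+\langle Wu_z,(\cA-\bar z)^{-1}g\rangle.
\]
Integrate around the circle. The left side gives $-2\pi i\|g\|^2$, and the first term on the right gives zero. Thus $\|g\|^2\le\eps^{-1}\|g\|\sup_z\|Wu_z\|$, and $\nu([0,E])=\|g\|^2\le R^C\rho$. Let $\eps\to0$.
\end{proof}

\section{Overview and preliminaries for the lower bounds}\label{sec:overview}

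\subsection{Overview}
To see the slow mode of a cavity in $\nu$, we must drive it by the flow that comes from infinity. We place a nearly optimal cavity of size $R$ inside a sealed box, and connect it to the pore space by two pipes of unit width. The walls and pipes cost only $e^{-O(R^{d-1})}$ in probability, against $e^{-(\gamma+o(1))R^d}$ for the cavity.

Two facts make this work. The sealed box obstructs the mean flow, so there are two inlets on its surface at different pressures. As in Th\'evenin's theorem for circuits, the flux through the pipes is then essentially this pressure difference divided by their resistance. On the other hand, the pressure of the cavity mode takes different values at two points of the cavity wall. A flux entering at one point and leaving at the other therefore excites the mode.

The resulting coupling is small, and it could vanish at a particular frequency. We deal with this by varying the size of the cavity and using analyticity in the frequency.

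\subsection{Preliminary lemmas}

\begin{lemma}[a cavity with nonconstant wall pressure]\label{lem:cavity}
For every $\eps>0$ there is a finite connected union of unit cubes, with interior $U$, such that $(0,1)^d\subset U\subset(0,\infty)^d$ and the following holds. The least eigenvalue $\lambda$ of $\int|\nabla w|^2$, on divergence free $H^1$ fields vanishing outside $U$, satisfies
\[
\lambda|U|^{2/d}\le(1+\eps)\Lambda_d.
\]
If $\phi$ is a real eigenfunction and $\pi$ is its pressure, then $\pi(y_1)\ne\pi(y_2)$ for two points $y_1,y_2$ in the relative interiors of the faces of $(0,1)^d$ that contain the origin.
\end{lemma}
\begin{proof}
Cover the support of a near minimizer in \eqref{eq:Lambda} by small cubes. Add thin tubes joining the components to each other and to a corner of a bounding box. After rescaling, this gives $U$.

The pair $(\phi,\pi)$ satisfies $-\Delta\phi+\nabla\pi=\lambda\phi$, with $\pi\in L^2(U)$. It is smooth up to the relative interiors of the flat faces. Suppose that $\pi$ is constant on the union of the $d$ faces in question; we may assume that the constant is zero.

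Extend to $(-1,1)^d$ by reflections, making $\pi$ odd in every variable, and making $\phi_i$ even in $x_i$ and odd in the other variables. On $\{x_i=0\}$ we have $\phi=0$, and hence $\partial_i\phi_i=0$. So $\phi$ is $C^1$ and $\pi$ is continuous across each face. The equation therefore holds away from the coordinate subspaces of codimension two. These have zero capacity, and $\phi\in H^1$, $\pi\in L^2$, so it holds throughout the cube. In particular, $(\phi,\pi)$ is analytic at the origin.

If $\phi$ does not vanish near the origin, let $\Phi\neq0$ be its lowest homogeneous part, of degree $k\ge1$. Let $\Pi$ be the part of $\pi$ of degree $k-1$. Then $\Pi$ is harmonic and $\Delta\Phi=\nabla\Pi$. The polynomial $\Phi_i-\frac12x_i\Pi$ is harmonic, even in $x_i$, and zero on $\{x_i=0\}$. It has zero Cauchy data, so it vanishes. Thus
\[
0=\dv\Phi=\tfrac12(d+k-1)\Pi,
\]
which gives $\Phi=0$, a contradiction. So $\phi$ vanishes near the origin. Since $\phi$ is analytic in the connected set $U$, it vanishes identically, which is impossible.
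\end{proof}

The lower bound for $N$ follows at once. With $n=\lceil(\lambda/E)^{1/2}\rceil$, the set $nU$ is fluid with probability $p^{n^d|U|}$, so $N(E)\ge cn^{-d}p^{n^d|U|}$. Letting $\eps\to0$ gives
\begin{equation}\label{eq:Nlower}
\liminf_{E\downarrow0}E^{d/2}\log N(E)\ge-\gamma.
\end{equation}

A \emph{pipe} is a path of fluid cubes whose other adjacent cubes are solid, except at its ends. A divergence free admissible field has the same flux through all cross sections of a pipe. In a straight pipe, the \emph{Poiseuille flow} $v_P$ is the parallel flow of unit flux with $-\Delta v_P$ equal to a constant $\kappa_0>0$ times the axial direction. If $\psi$ has flux $J$, then
\begin{equation}\label{eq:pois}
\int_Q\nabla v_P:\nabla\bar\psi=\kappa_0\bar J\qquad\text{for each cube $Q$ of the pipe}.
\end{equation}
The next lemma is Saint-Venant's principle.

\begin{lemma}[decay in a pipe]\label{lem:decay}
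Let $|z|$ be small. Let $v$ have finite energy and zero flux in a straight pipe that is closed at its far end or infinite. Suppose $a_z(v,\psi)=0$ for divergence free $\psi\in H^1$ supported in the pipe. Then the energy $E_j$ of $v$ beyond the $j$th cube satisfies $E_j\le Ce^{-cj}E_0$.
\end{lemma}
\begin{proof}
Cut $v$ off across the $j$th cube and correct it there, which is possible because the flux is zero. Test with this field and use Poincar\'e's inequality in the cross sections. This gives $E_j\le C(E_{j-1}-E_j)$.
\end{proof}

\begin{lemma}[outflow from a pipe]\label{lem:outflow}
In the union of $\{x_d>0\}$ and the pipe $(0,1)^{d-1}\times(-\infty,0]$ there is a real steady Stokes flow $\Xi$ of unit flux, vanishing on the boundary, with the following properties. The energy of $\Xi-v_P$ decays exponentially along the pipe. In the half space, $|\Xi|\le C|x|^{1-d}$ and $|\nabla\Xi|\le C|x|^{-d}$ for large $|x|$. Finally, $\int_F\Xi=e_d$, where $F$ is the mouth of the pipe.
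\end{lemma}
\begin{proof}
Take a divergence free field $\Xi_0$ that vanishes on the boundary, equals $v_P$ deep in the pipe, and is radial and homogeneous of degree $1-d$ far out in the half space. Consider the divergence free fields of finite energy that vanish on the boundary. They have zero flux, so by \eqref{eq:pois} the form $\int\nabla\Xi_0:\nabla\psi$ defines a bounded functional on them. Riesz's theorem gives a correction to $\Xi_0$ that solves the Stokes system. Average the solution over the reflection symmetries of the pipe, so that its tangential components have integral zero on $F$.

Lemma~\ref{lem:decay} gives the decay in the pipe. In the half space, $\Xi$ is a solution of finite energy with compactly supported boundary values. It is therefore given by the Poisson formula, whose kernel is homogeneous of degree $1-d$ \cite[Section IV.3]{Galdi}.
\end{proof}

The last lemma is a version of Tartar's restriction operator \cite{Tartar}. Let $\Sigma=B_{L+1}\setminus B_L$. Let $\omega^1$ be $\omega$ with all cubes of $\Sigma$ made fluid, and let $\omega^0$ be $\omega^1$ with all cubes of $B_L$ made solid.

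\begin{lemma}[rerouting]\label{lem:reroute}
Let $L$ be large and $\log L\le m\le L^{1/2}$. Suppose that every site of $B_{10L}$ is $m$-regular, and let $\Sigma^+$ be the $Cm$-neighborhood of $\Sigma$.
\begin{enumerate}
\item[(i)] Each $w\in V(\omega^1)$ can be written as $w_0+w_1$, where $w_0\in V(\omega)$, $w_1$ is supported in $\Sigma^+$, and $\|w_1\|_{H^1}\le m^C\|w\|_{H^1(\Sigma^+)}$.
\item[(ii)] For $a,b\in\Sigma$ there is a real field $\psi_{\rm ext}$, admissible for $\omega^0$ and supported in $B_{3L}$, with $\dv\psi_{\rm ext}=\one_{Q_a}-\one_{Q_b}$ and $\|\psi_{\rm ext}\|_{H^1}\le m^C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $X$ be the set of cubes of $\Sigma$ that are solid in $\omega$. Let $X'$ consist of $X$ and the finite fluid clusters of $\omega$ adjacent to it. Map $x$ to $x^*$ if $x\in X'$, and to itself otherwise. The face fluxes of $w$ form a lattice flow of zero divergence. For each face with nonzero flux and a cube in $X'$, the images of its two cubes lie in $\cC$. Send its flux instead along a fluid path of length at most $C_0m$ between these images. The new flow has zero divergence and uses only fluid cubes of $\omega$.

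Multiply $w$ by a cutoff that vanishes on $X$ and equals $1$ at distance $1/2$ from $X$. Add multiples of the fields $b_{xy}$ to obtain the new fluxes, and let $w_0$ be the correction of the result. Each face lies on at most $Cm^d$ of the paths, which gives the bound.

(ii) The lattice annulus $B_{2L}\setminus B_L$ carries a unit flow from $a$ to $b$ of energy at most $C\log L$. Map its sites within distance $10C_0m$ of $\Sigma$ to their projections on $\Sigma$, and map any other site $x$ to $x^*$. Images of neighbors are joined by fluid paths of $\omega^0$ of length at most $Cm$. This is clear when both images are of the same type. In the mixed case, follow a short path in $\cC$ towards $B_L$ until it meets $\Sigma$, and continue along $\Sigma$. Transfer the flow to these paths and realize it.
\end{proof}

\section{Proofs for the lower bound on the relaxation measure}\label{sec:lower}

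By Proposition~\ref{prop:upper} and \eqref{eq:Nlower}, Theorem~\ref{thm:main} will follow if we rule out the following: for some $\delta>0$ and some sequence $R\to\infty$,
\begin{equation}\label{eq:assume}
\nu([0,R^{-2}])\le\exp(-(1+\delta)\gamma R^d).
\end{equation}
Assume \eqref{eq:assume}. All limits below are along this sequence, and $R^{-\infty}$ denotes a quantity that is $O(R^{-k})$ for every $k$.

\subsection{Choice of the media}\label{sec:media}
Choose $\eps\in(0,1/4)$ with $((1+\eps)/(1-2\eps))^{d/2}\le1+\delta/2$, and take $U,\lambda,\phi,\pi,y_1,y_2$ from Lemma~\ref{lem:cavity}. We consider the integers $n$ for which
\[
s_n:=\lambda R^2/n^2\in I:=[1-2\eps,1-\eps].
\]
Consecutive values of $s_n$ differ by $O(1/R)$. Choose $L\asymp R$, divisible by $4$, so that all the sets $nU$ lie in $B_{L/4}$. Put $m=\lceil\log^2R\rceil$.

Fix a maximal $10$-separated set of cubes in $\Sigma$ at distance at least $10m$ from the faces of $B_L$ of codimension two. We call these cubes \emph{inlets}. For distinct inlets $a,b$ we define two media.
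\begin{itemize}
\item $\omega^{ab}$ is $\omega^0$ with two straight closed pipes of length $m$, the \emph{stubs}, leading from $a$ and $b$ into $B_L$. Their last cubes are $a'$ and $b'$.
\item $\omega^{abn}$ is $\omega^{ab}$ with the cavity $nU$ made fluid and the stubs prolonged to it. The pipes from $a$ and $b$ end at unit faces $F_1\ni ny_1$ and $F_2\ni ny_2$ of the cavity. Inside $B_{L/2}$ they are straight and perpendicular to these faces. Outside $B_{L/2}$ they are routed so that they are not adjacent, have a bounded number of bends, and have length at most $CR$.
\end{itemize}
Let $D$ be the union of the cavity and the two straight runs inside $B_{L/2}$.

These media contain a large solid region, but that is harmless. Let $\hat\omega^{ab}$ and $\hat\omega^{abn}$ be obtained from them by restoring $\omega$ on every cube of $B_L$ that is neither fluid nor adjacent to a fluid cube. This only adds sealed pores, so it does not change $u_z$. The law of each hatted medium is $\P$ conditioned on a fixed pattern. That pattern has probability at least
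\begin{equation}\label{eq:pattern}
p^{n^d|U|}e^{-CR^{d-1}}\ge\exp\big(-(1+\delta/2)\gamma R^d-CR^{d-1}\big).
\end{equation}

We write $z=sR^{-2}$ and $\theta=\dist(s,[0,\infty))$, and use the norm $\|w\|_*^2=\|\nabla w\|_2^2+R^{-2}\|w\|_2^2$. For $|s|<1$,
\begin{equation}\label{eq:coercive}
|a_z(w,w)|\ge\tfrac13\theta\|w\|_*^2.
\end{equation}
Put $z_0=-R^{-2}/2$ and $g=\one_{[0,R^{-2}]}(\cA)\be$, and split
\[
u_z=u_z^{\lo}+u_z^{\hi},\qquad u_z^{\lo}=(\cA-z)^{-1}g,\qquad u_z^{\hi}=(\cA-z)^{-1}(\be-g).
\]
The field $u_z^{\hi}$ is analytic in the whole disc $|s|<1$.

With probability tending to one, $\omega$ has the following properties.
\begin{enumerate}
\item[(a)] All sites of $B_{10L}$ are $m$-regular, and $B_{4L}\setminus B_{2L}$ is good. Every lattice box of side $m$ in $B_{10L}$ contains a solid cube outside $\Sigma$.
\item[(b)] We have $\|\nabla u_{z_0}\|_{L^2(B_L)}\ge cL^{d/2}$ and $\|u_{z_0}\|_{H^1(\Sigma^+)}\le mL^{(d-1)/2}$.
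\item[(c)] For $|s|<1$, we have $\|u_z\|_{H^1(B_{10L})}\le R^C\theta^{-2}$.
\item[(d)] For every hatted medium $\hat\omega$ and $|s|<1$,
\[
\|g(\hat\omega)\|_{L^2(B_{10L})}+\theta^2\|u_z^{\lo}(\hat\omega)\|_{H^1(B_{10L})}\le e^{-cR^d}.
\]
\end{enumerate}

Property (a) follows from \eqref{eq:regular}, \eqref{eq:good} and a union bound. For (b), Proposition~\ref{prop:upper} gives $\int E^{-2}d\nu<\infty$. So $u_{z_0}$ converges in the stationary $H^1$ norm to $\cA^{-1}\be$, whose gradient is nonzero by Lemma~\ref{lem:positive}. Now apply the ergodic theorem and Markov's inequality.

For (c) and (d), let $v_s=(\cA-z)^{-1}F$, with $F=\be$ or $F=g$. Its stationary $H^1$ norm is at most $CR^2\|F\|/\theta$. The mean value inequality for analytic functions gives
\[
\E\sup_{|s|<1}\theta^4\|v_s\|^2_{H^1(B_{10L})}\le C\,\E\int_{|s|<2}\theta^2\|v_s\|^2_{H^1(B_{10L})}\,d^2s\le CR^{d+4}\|F\|^2.
\]
Markov's inequality proves (c). For (d), use $\|g\|^2=\nu([0,R^{-2}])$, divide \eqref{eq:assume} by \eqref{eq:pattern}, and sum over the polynomially many hatted media.

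For each large $R$ we now fix one $\omega$ with properties (a)--(d), outside the null sets of Section~\ref{sec:local}. The rest of the proof is deterministic. By Lemma~\ref{lem:change}(ii),
\begin{equation}\label{eq:apriori}
\|u_z(\omega^{ab})\|_{H^1(B_{10L})}\le R^C\theta^{-3}.
\end{equation}

\subsection{A pressure difference between two inlets}
Take $\psi_{\rm ext}$ from Lemma~\ref{lem:reroute}(ii), and add to it realized unit flows along the stubs. This gives a real field $\psi^{ab}$, admissible for $\omega^{ab}$, with
\[
\dv\psi^{ab}=\one_{Q_{a'}}-\one_{Q_{b'}},\qquad\|\psi^{ab}\|_{H^1}\le m^C.
\]
The pressure difference between the ends of the stubs is
\[
P(z)=a_z(u_z(\omega^{ab}),\psi^{ab}).
\]

\begin{lemma}[open circuit pressure]\label{lem:P}
There are inlets $a\ne b$ for which $|P(z_0)|\ge1$.
\end{lemma}
\begin{proof}
In this proof $z=z_0$, so all fields are real and $a_z(w,w)\asymp\|w\|_*^2$. Let $u,u^1,u^0$ be the flows in $\omega,\omega^1,\omega^0$. By (a), any $w\in V(\omega^1)$ satisfies $\|w\|_{H^1(\Sigma^+)}\le m^C\|w\|_*$.

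\emph{Step 1: clearing the shell changes little.} Apply Lemma~\ref{lem:reroute}(i) to $w=u^1-u$. By \eqref{eq:nested} and (b),
\[
\|w\|_*^2\le C|a_z(u,w_1)|\le m^CL^{(d-1)/2}\|w\|_*.
\]
Hence
\begin{equation}\label{eq:u1}
\|u^1\|_{H^1(\Sigma)}\le m^CL^{(d-1)/2},\qquad\|\nabla u^1\|_{L^2(B_L)}\ge cL^{d/2}.
\end{equation}

\emph{Step 2: sealing the box creates a large pressure difference.} By \eqref{eq:local} and \eqref{eq:bog}, on the fluid cluster of $\Sigma$ in $\omega^0$ there is a function $h\in L^2_{\rm loc}$ such that $a_z(u^0,\psi)=\int h\dv\psi$ for all compactly supported admissible fields $\psi$ in that cluster. Let $h_a$ be its mean on $Q_a$. For a finite connected set $G\ni a$ of fluid cubes, \eqref{eq:bog} gives
\begin{equation}\label{eq:head}
\|h-h_a\|_{L^2(G)}\le C|G|^2\|u^0\|_{H^1(G)}.
\end{equation}
Let $\mu_a$ be the $H^1$ norm of $u^0$ on the cubes of $\Sigma$ within distance $1$ of $a$. We claim that there are inlets $a,b$ with
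\begin{equation}\label{eq:ab}
|h_a-h_b|>L^{1/3}(1+\mu_a+\mu_b).
\end{equation}

Suppose not, and choose the inlet $b$ with the smallest $\mu_b$. Every cube of $\Sigma$ is within distance $Cm$ of an inlet. So \eqref{eq:head} gives
\begin{equation}\label{eq:hsmall}
\|h-h_b\|_{L^2(\Sigma)}\le m^CL^{1/3}\big(L^{(d-1)/2}+\|u^0\|_{H^1(\Sigma)}\big).
\end{equation}
Put $w=u^1-u^0$. Let $\zeta$ be a cutoff equal to $1$ on $B_L$ and supported in $B_{L+1}$. The field $\psi_1=\zeta u^1-\cB_\Sigma(u^1\cdot\nabla\zeta)$ lies in $V_c(\omega^1)$ and equals $w$ on $B_L$. Thus $w-\psi_1\in V(\omega^0)$, and \eqref{eq:nested} gives
\[
a_z(w,w)=-a_z(u^0,\zeta u^1)+\int_\Sigma(h-h_b)\,u^1\cdot\nabla\zeta.
\]
Both terms are integrals over $\Sigma$, since $u^0=0$ on $B_L$. Use \eqref{eq:u1}, \eqref{eq:hsmall} and $\|u^0\|_{H^1(\Sigma)}\le\|u^1\|_{H^1(\Sigma)}+m^C\|w\|_*$. We obtain
\[
\|w\|_*^2\le m^CL^{(d-1)/2+1/3}\big(L^{(d-1)/2}+\|w\|_*\big),
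\]
so $\|w\|_*\le m^CL^{d/2-1/6}$. But $w=u^1$ on $B_L$, and this contradicts \eqref{eq:u1}. The claim follows.

\emph{Step 3: the stubs preserve this difference.} Take $a,b$ as in \eqref{eq:ab}, and now put $w=u_z(\omega^{ab})-u^0$. Multiply $w$ by a cutoff that equals $1$ on the stubs and vanishes at distance $1/2$ from them. Remove the divergence within the patches of $\Sigma$ that define $\mu_a$ and $\mu_b$. This is possible because the stubs are closed. Using the resulting field as $\psi_1$ in \eqref{eq:nested}, together with Poincar\'e's inequality at the wall, gives $\|w\|_*\le C(\mu_a+\mu_b)$. Since $a_z(u^0,\psi_{\rm ext})=h_a-h_b$, it follows that
\[
|P(z_0)-(h_a-h_b)|\le m^C(\mu_a+\mu_b).
\]
Together with \eqref{eq:ab}, this proves the lemma.
\end{proof}

From now on, $a$ and $b$ are these inlets.

\subsection{The flow through the cavity}
For $\psi\in V(\omega^{abn})$, let $J(\psi)$ be its flux through the pipes, counted from $a$ towards $b$. The pipes have length at least $cR$, so
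\begin{equation}\label{eq:J}
|J(\psi)|\le CR^{-1/2}\|\psi\|_*.
\end{equation}

\begin{lemma}[a model flow around the loop]\label{lem:loop}
There are a real field $\xi\in V_c(\omega^{abn})$ and a number $Z\asymp R$ with the following properties. We have $J(\xi)=1$ and $\|\xi\|_{H^1}\le CR^{1/2}$. On $F_1$ and $F_2$, the field $\xi$ agrees with copies of $\Xi$ and $-\Xi$. For $|s|<1$ and $\psi\in V(\omega^{abn})$,
\begin{align}
|a_z(\xi,\psi)-Z\overline{J(\psi)}|&\le m^C\|\psi\|_*,\label{eq:loop1}\\
|a_z(\xi,\psi)|&\le CR^{-1/2}\|\psi\|_*\qquad\text{if $\psi$ is supported in $D$}.\label{eq:loop2}
\end{align}
\end{lemma}
\begin{proof}
Use Poiseuille flow on the straight parts of the pipes. At the bends and inlets, join these pieces by cutoffs, the fields $b_{xy}$ and corrections. Outside the box use $-\psi_{\rm ext}$.

Near $F_1$ and $F_2$ use copies of $\Xi$ and $-\Xi$. In the pipes, pass from them to Poiseuille flow halfway along the runs in $D$, at an exponentially small cost. In the cavity, cut them off at distance $c_1n$ from $F_i$, with $c_1$ a small constant. Remove the resulting divergence by Bogovskii's operator on $(0,n)^d$. By Lemma~\ref{lem:outflow} and scaling, the gradients of these modifications have $L^2$ norm at most $CR^{-d/2}$.

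The bound on $\|\xi\|_{H^1}$ follows, and it shows that the term containing $z$ in $a_z(\xi,\psi)$ is at most $CR^{-1/2}\|\psi\|_*$. Apart from the Poiseuille flows, $\xi$ has energy at most $m^C$. So \eqref{eq:pois} gives \eqref{eq:loop1}, with $Z$ equal to $\kappa_0$ times the total length of the straight parts.

Suppose that $\psi$ is supported in $D$. Write $\psi=\psi_1+\psi_2+\psi'$, where $\psi_i$ is a divergence free cutoff of $\psi$ that equals $\psi$ in the $i$th pipe and within distance $c_1n/4$ of $F_i$, and vanishes in the cavity beyond distance $c_1n/2$. Poincar\'e's inequality and Bogovskii's operator in half annuli bound the energies of all three fields by $C\|\nabla\psi\|_2^2$. The corresponding copy of $\Xi$ is orthogonal to $\psi_i$ for $a_0$. On the support of $\psi'$, the $L^2$ norm of $\nabla\xi$ is at most $CR^{-d/2}$. This proves \eqref{eq:loop2}.
\end{proof}

\begin{lemma}[the flow at the cavity wall]\label{lem:mouth}
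Let $q=P(z)/Z$. For $|s|<1$ and $s\notin[0,1)$,
\[
\|u_z(\omega^{abn})-q\xi\|_{L^2(F_1\cup F_2)}\le\theta^{-5}\big(R^{-1/3}|q|+R^{-\infty}\big).
\]
\end{lemma}
\begin{proof}
Put $w=u_z(\omega^{abn})-u_z(\omega^{ab})$, and let $\psi\in V(\omega^{abn})$. Let $\zeta$ vanish on the cubes added to $\omega^{ab}$, vary across $Q_{a'}$ and $Q_{b'}$, and equal $1$ on the other fluid cubes. The correction $\psi_0$ of $\zeta\psi+J(\psi)\psi^{ab}$ lies in $V(\omega^{ab})$. On the fluid cubes of $\omega^{ab}$ other than $a'$ and $b'$, we have $\psi-\psi_0=-J(\psi)\psi^{ab}$.

By Lemma~\ref{lem:decay} and \eqref{eq:apriori}, the $H^1$ norm of $u_z(\omega^{ab})$ on $Q_{a'}\cup Q_{b'}$ is at most $e^{-cm}R^C\theta^{-3}$. Hence \eqref{eq:nested} gives
\[
|a_z(w,\psi)-P(z)\overline{J(\psi)}|\le R^{-\infty}\theta^{-3}\|\psi\|_*.
\]
Let $v=w-q\xi$. By \eqref{eq:loop1} and \eqref{eq:coercive},
\begin{equation}\label{eq:v}
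\|v\|_*\le m^C\theta^{-1}|q|+R^{-\infty}\theta^{-4}.
\end{equation}

We now improve this bound in $D$. The field $v'=v-J(v)\xi$ has zero flux, and $\|v'\|_*\le C\|v\|_*$ by \eqref{eq:J}. In the outer half of each straight run in $D$, choose a cube where the energy of $v'$ is at most $C\|v\|_*^2/R$. Cut $v'$ off across these cubes and correct it there. This gives a field $v''\in V(\omega^{abn})$ supported in $D$, equal to $v'$ between the two cubes.

Since $u_z(\omega^{ab})=0$ in $D$, we have $a_z(w,v'')=0$. So \eqref{eq:loop2} and \eqref{eq:coercive} give
\[
\theta\|v''\|_*^2\le CR^{-1/2}\big(|q|+\|v\|_*\big)\|v''\|_*+CR^{-1}\|v\|_*^2.
\]
Thus $\|v''\|_*\le C\theta^{-1}R^{-1/2}(|q|+\|v\|_*)$. On $F_1\cup F_2$ we have $u_z(\omega^{abn})-q\xi=v''+J(v)\xi$. The trace inequality in the adjacent pipe cubes, \eqref{eq:J} and \eqref{eq:v} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
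Put $\phi_n=\phi(\cdot/n)$, $\pi_n=n^{-1}\pi(\cdot/n)$ and $\lambda_n=\lambda/n^2=s_nR^{-2}$. With $\mathbf n$ the outer normal of the cavity, define
\[
\tau(v)=\int_{F_1\cup F_2}v\cdot(\partial_{\mathbf n}\phi_n-\pi_n\mathbf n).
\]
Then $|\tau(v)|\le CR^{-1}\|v\|_{L^2(F_1\cup F_2)}$. On the wall, $\partial_{\mathbf n}\phi_n$ is tangential. So Lemmas~\ref{lem:outflow} and~\ref{lem:cavity} give
\begin{equation}\label{eq:tau}
\tau(\xi)=n^{-1}\big(\pi(y_1)-\pi(y_2)\big)+O(n^{-2}),\qquad|\tau(\xi)|\ge cR^{-1}.
\end{equation}

If $v$ is divergence free and admissible for $\hat\omega^{abn}$, then Green's formula in the cavity gives $\tau(v)=a_{\lambda_n}(v,\phi_n)$. To justify it, split $v$ by a cutoff near $F_1\cup F_2$, where $(\phi_n,\pi_n)$ is smooth, and use the weak equation for the remaining part. By \eqref{eq:local} and (d), it follows that
\begin{equation}\label{eq:orth}
\tau\big(u_{\lambda_n}^{\hi}(\hat\omega^{abn})\big)=-\int g(\hat\omega^{abn})\cdot\phi_n=R^{-\infty}.
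\end{equation}

Consider the following analytic functions on the unit disc:
\[
\Phi_R(s)=a_z\big(u_z^{\hi}(\hat\omega^{ab}),\psi^{ab}\big),\qquad\Psi_{R,n}(s)=\frac{Z}{\tau(\xi)}\,\tau\big(u_z^{\hi}(\hat\omega^{abn})\big)-\Phi_R(s).
\]
By (d), $|\Phi_R(s)-P(z)|\le R^{-\infty}\theta^{-2}$. Lemma~\ref{lem:P}, \eqref{eq:apriori}, Lemma~\ref{lem:mouth} and \eqref{eq:tau} now give
\begin{equation}\label{eq:Phi}
|\Phi_R(-\tfrac12)|\ge\tfrac12,\qquad|\Phi_R|\le R^C\theta^{-3},\qquad|\Psi_{R,n}|\le C\theta^{-5}\big(R^{-1/3}|\Phi_R|+R^{-\infty}\big).
\end{equation}

The powers of $\theta$ can be removed by the maximum principle. On a circle $|s-\sigma|=\eta$ with real center,
\[
|(s-\sigma)^2-\eta^2|=2\eta|\operatorname{Im}s|\le2\eta\theta,
\]
so we may multiply by the fifth power of this polynomial. This shows first that $|\Phi_R|\le R^C$ on compact subsets of the unit disc, for large $R$. Applied to $\Psi_{R,n}$ and combined with \eqref{eq:orth}, it gives, for fixed $\eta<\eps$,
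\begin{equation}\label{eq:small}
|\Phi_R(s_n)|\le C_\eta R^{-1/3}\max_{|s-s_n|\le\eta}|\Phi_R(s)|+R^{-\infty}.
\end{equation}
This holds uniformly in $n$. The function $\Phi_R$ does not depend on $n$, which will give the contradiction.

Let $f=\limsup_R(\log|\Phi_R|)/\log R$, and let $f^*$ be its upper semicontinuous regularization. We use the Brelot--Cartan theorem and Hartogs' lemma \cite[Theorem 3.4.3]{Ransford}. For a sequence of subharmonic functions that is locally bounded above, they state that $f^*$ is subharmonic, that $f=f^*$ outside a polar set, and that a continuous upper bound for $f$ holds asymptotically and uniformly on compact sets.

By \eqref{eq:Phi}, $f^*(-1/2)\ge0$, so the set $\{f^*=-\infty\}$ is polar. An interval is not polar. Hence there is $\sigma$ in the interior of $I$ with $f(\sigma)=f^*(\sigma)>-\infty$. By upper semicontinuity and Hartogs' lemma, there is $\eta\in(0,\eps/4)$ such that, for large $R$,
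\[
|\Phi_R(s)|\le R^{f(\sigma)+1/6}\qquad\text{for }|s-\sigma|\le3\eta.
\]
Choose $n$ with $|s_n-\sigma|\le C/R$. Cauchy's estimate for $\Phi_R'$ and \eqref{eq:small} give
\[
|\Phi_R(\sigma)|\le CR^{f(\sigma)-1/6}
\]
for all large $R$. This contradicts the definition of $f(\sigma)$. So \eqref{eq:assume} is impossible, and Theorem~\ref{thm:main} is proved. \qed

\appendix

\section{Proof of Lemma~\ref{lem:alpha}}\label{app}

It suffices to consider real fields. We first prove that
\begin{equation}\label{eq:relaxed}
\|\nabla w\|_2^2\ge\Lambda_d\|w\|_2^2\qquad\text{if }w\in H^1(\R^d),\ \dv w=0,\ |\{w\ne0\}|\le1.
\end{equation}
For this we approximate $w$ in $H^1$ by smooth, compactly supported, divergence free fields, while adding arbitrarily little to the measure of the support.

\emph{Step 1: compact support.} The function $F=|w|+|\nabla w|$ belongs to $L^1\cap L^2$. Let $F_r$ be its restriction to the complement of the Euclidean ball of radius $r/2$. Choose a rotation $O$ and a number $\ell\in[r,2r]$ uniformly at random. The intensity measure of the points of $4\ell O(\Z^d\setminus\{0\})$ has density at most $Cr^{-d}$. Hence, for some choice,
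\begin{equation}\label{eq:period}
\sum_{k\in\Z^d}\int F_r(x)F_r(x+4\ell Ok)\,dx\le\|F_r\|_2^2+Cr^{-d}\|F\|_1^2.
\end{equation}
The right side tends to zero as $r\to\infty$. The left side is the squared $L^2$ norm, on a period cell, of the periodization of $F_r$. Rotate coordinates so that $O$ is the identity.

Let $v$ be the sum of the images of the vector field $w$ under the group generated by the reflections in the faces of $Q=[-\ell,\ell]^d$. This group contains $4\ell\Z^d$ with index $2^d$. By \eqref{eq:period}, $\|v-w\|_{H^1(Q)}\to0$. The field $v$ is divergence free, its normal component vanishes on $\partial Q$, and $|\{v\ne0\}\cap Q|\le1$. In the boundary layer of $Q$ of width one, both its $H^1$ norm and the measure of $\{v\ne0\}$ tend to zero.

To remove the tangential trace, let $\vartheta$ be an increasing diffeomorphism of $[-\ell,\ell]$ that is the identity on $[-\ell+1,\ell-1]$ and has $\vartheta'(\pm\ell)=2$. We take its shape near the endpoints to be independent of $\ell$. Let $\Theta_i$ apply $\vartheta$ to the $i$th coordinate, and put
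\[
(S_iv)_i=v_i\circ\Theta_i,\qquad(S_iv)_j=\vartheta'(x_i)\,v_j\circ\Theta_i\quad(j\ne i).
\]
Then $2v-S_iv$ is divergence free and vanishes on $\{x_i=\pm\ell\}$. It retains the boundary conditions on the other faces, and it differs from $v$ only in the boundary layer. Doing this for $i=1,\dots,d$ gives the required approximation in $H^1_0(Q)$.

\emph{Step 2: smoothness.} Now let $w$ be supported in the interior of a fixed box. Fix small $\eps,\sigma>0$, and take a grid of cubes of side $h$. Call a grid cube $Q$ \emph{wet} if $|\{w=0\}\cap3Q|\le\eps|Q|$, and \emph{dry} otherwise. The union $Y$ of the cubes $3Q$, over wet $Q$, has measure at most $|\{w\ne0\}|/(1-\eps)$.

Let $\zeta$ equal $1$ on the wet cubes and be supported in $Y$, with $|\nabla\zeta|\le C/h$. Put $v=(1-\zeta)w$. By Poincar\'e's inequality,
\begin{equation}\label{eq:dry}
\|\nabla v\|_2^2+h^{-2}\|v\|_2^2\le C_\eps\sum_{Q\text{ dry}}\int_{3Q}|\nabla w|^2.
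\end{equation}
The right side tends to zero with $h$, by Lebesgue's density theorem and the fact that $\nabla w=0$ almost everywhere on $\{w=0\}$.

For a grid cube $Q$ in the box, put $Y_Q=Q$ if $Q\subset Y$. Otherwise let $Y_Q$ be the cross formed by $d$ coordinate bars of width $\sigma h$ through its center. Reproduce the flux of $v$ through each face by a field supported in the bar crossing that face. Since $\dv v=0$ outside $Y$, the remaining divergence in $Q$ is supported in $Y_Q$ and has mean zero. Bogovskii's operator on each $Y_Q$ thus gives a field $v'$ supported in $\bigcup\overline{Y_Q}$, with $\dv v'=\dv v$. By scaling, $\|v'\|_{H^1}^2$ is at most $C_\sigma$ times the left side of \eqref{eq:dry}.

The field $\zeta w+v'$ is divergence free and tends to $w$ as $h\to0$. Its closed support has measure at most $|\{w\ne0\}|/(1-\eps)+C\sigma^{d-1}$, where $C$ depends on the box. Mollifying it and letting $\eps,\sigma\to0$ proves \eqref{eq:relaxed}.

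\emph{Step 3: the limit $\alpha\to\infty$.} If the lemma fails, scaling gives fields $w_j$ with
\[
\|w_j\|_2=1,\qquad|\{w_j\ne0\}|\le1,\qquad\|\nabla w_j\|_2^2\le\Lambda<\Lambda_d,\qquad\|\dv w_j\|_2\to0.
\]
We use the profile decomposition for bounded sequences in $H^1$ \cite[Proposition 3.1]{HK}. Along a subsequence, for every $l$,
\[
w_j=\sum_{k\le l}w^k(\cdot-x_j^k)+r_j^l.
\]
Here $w^k$ is the weak limit of $w_j(\cdot+x_j^k)$, we have $\sum_k\|\nabla w^k\|_2^2\le\Lambda$, and $\lim_l\limsup_j\|r_j^l\|_q=0$ for some $q>2$.

Each $w^k$ is divergence free. By Rellich's theorem and Fatou's lemma, $|\{w^k\ne0\}|\le1$. H\"older's inequality on $\{w_j\ne0\}$ gives $|\int w_j\cdot r_j^l|\le\|r_j^l\|_q$. Pairing the decomposition with $w_j$ therefore shows that $\sum_k\|w^k\|_2^2=1$. Summing \eqref{eq:relaxed} over $k$ gives $\Lambda\ge\Lambda_d$, a contradiction. \qed

\end{document}
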